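# The Dipole Mode as a Meter for Energy Fluctuations in a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a scale-invariant gas is driven isotropically out of its ground state, the amplitude of its breathing mode fixes its energy variance. We remove the restrictions on the state, the drive and the trap. Cloud-size data alone cannot do this: we construct two states with identical size statistics under every isotropic protocol, whose energy variances differ by a factor that diverges with atom number. The missing information can be written into the dipole mode by a short anharmonic pulse. This gives an exact formula, in terms of destructive images, for the energy variance of an arbitrary state in an arbitrary smooth trap. In a spherical trap with an independent Gaussian center of mass, such images determine the entire energy distribution for any internal state. Under a nonresonance condition, a train of pulses measures the energy in a single shot, with a resolution set by one oscillator.

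---

*Introduction*—The energy distribution of an isolated system is the basic object of nonequilibrium quantum thermodynamics [1]. For a trapped unitary Fermi gas, the virial theorem gives its mean from the cloud size [2]. Higher moments are harder to reach. General methods require an interferometric ancilla [3], an engineered coupling of the whole Hamiltonian to a meter [4], or correlations between successive nondestructive images [5].

Symmetry offers a shortcut. Peng, Min and Jiang [6] related the energy fluctuation $\Delta E$ to the breathing amplitude $\mathcal A$ by

$$
\frac{\Delta E/\hbar\omega}{\mathcal A/a_{\rm ho}^2}=\frac1{\sqrt{2k}}, \tag{1}
$$

where $a_{\rm ho}$ is the oscillator length and $k$ is the Bargmann index. They also found the corresponding energy distribution. A formula equivalent to Eq. (1), written in terms of the scaling factor, appears in Refs. [7,8]. These results require a spherical trap, an isotropic drive, and an initial state at the bottom of one SO(2,1) tower. Beau and del Campo [7] also treated general stationary initial states, but their formula takes the initial second moments, including that of the energy, as input. None of these results measures the energy fluctuations of an unknown state.

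Here we show that the gas carries its own meter, the center of mass. We establish the identity

$$
\Delta E^2=\operatorname{Var}U+\operatorname{Var}H_0-2\,\partial_\lambda C+\partial_\tau\partial_\mu B . \tag{2}
$$

The operators $U$ and $H_0$ are the trap and release energies. The function $C$ is the shot-to-shot covariance of centroid and cloud size after a pulse of strength $\lambda$, and $B$ is a centroid variance. Equation (2) holds at any temperature, after any history, and in anisotropic or anharmonic traps. We then extend the method to the full distribution and to single shots.

It is known that a cubic potential couples the center of mass to the internal motion [9], and a center-of-mass phonon is the meter in the trapped-ion proposal of Ref. [4]. The new point is that one-body pulses suffice for an exact energy measurement in a strongly interacting gas.

*Symmetry and readout*—We fix the atom number $N$ and set $\hbar=m=1$. The Hamiltonian is $H=H_0+U$, where $H_0$ contains the kinetic energy and the zero-range interaction. For a smooth spin-independent function $f$, the capital letter denotes $F=\sum_if(\mathbf r_i)$. Thus $U=\sum_iu(\mathbf r_i)$ for the trap potential $u$. A *pulse* is the unitary $e^{-iF}$.

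The operators $H_0$, $K=\frac12\sum_ir_i^2$ and the dilatation $D$ generate SO(2,1) [10,11]. The center of mass has position $\mathbf R=(X,Y,Z)$ and momentum $\mathbf P$. A subscript $r$ marks operators of the relative motion, for example $H_{0r}=H_0-\mathbf P^2/2N$.

An in situ image samples $U$. To sample $H_0$, switch off the trap, apply the lens $e^{-iK/t}$ [12], and let the interacting gas fly for a time $t$. The Heisenberg operators become

$$
\mathbf R\to t\,\mathbf P/N,\qquad K\to t^2H_0 . \tag{3}
$$

The centroid and mean-square radius of one cloud therefore sample $\mathbf P$, $H_0$ and $H_{0r}$ jointly.

Both variances in Eq. (2) are thus accessible. The obstacle is the symmetrized covariance

$$
\operatorname{Cov}(U,H_0)=\tfrac12\langle\{U,H_0\}\rangle-\langle U\rangle\langle H_0\rangle
$$

of two operators that do not commute. Throughout, we take pulses to be instantaneous and imaging to be ideal, and we assume that the moments and derivatives we use exist. Full derivations are in the Supplementary Material.

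*Limits of the breathing mode*—One might hope to extend Eq. (1) by recording the whole distribution of the cloud size. This is impossible. In a spherical trap with $\omega=1$ and ground-state energy $2k$, there are two stationary states with mean energy $5k$ and

$$
\Delta E_{\rm I}^2=\frac{17}{2}k,\qquad \Delta E_{\rm II}^2=\frac92k^2+\frac{39}{4}k . \tag{4}
$$

Their distributions of $K$ coincide at all times under every isotropic protocol $\omega(t)$, including time of flight. The relative energy width of the first state vanishes at large $N$, while that of the second stays finite. A variant of the construction also gives the two states identical centroid statistics. A probe valid for all states must therefore go beyond size and centroid measurements after isotropic driving.

*The dipole–size fluctuation relation*—Choose functions $v$ and $w$ with

$$
\partial_zv=u,\qquad \partial_zw=v .
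$$

For a harmonic trap with frequencies $\omega_x,\omega_y,\omega_z$, we take the cubic potential

$$
v=\tfrac12z\,(\omega_x^2x^2+\omega_y^2y^2)+\tfrac16\omega_z^2z^3 . \tag{5}
$$

The total force of this potential along $z$ is minus the trap energy. The pulse $e^{-i\lambda V}$ therefore launches the dipole mode with momentum

$$
P_z\to P_z-\lambda U . \tag{6}
$$

After the pulse, $P_z$ carries a record of $U$ and still commutes with the release energy.

The two functions in Eq. (2) are defined by the following experiments.

- $C(\lambda)$ is the covariance of $P_z$ and $H_0$, read by Eq. (3) immediately after the pulse $e^{-i\lambda V}$.
- $B(\tau,\mu)$ is the variance of $P_z$ after a free flight of duration $\tau$ followed by the pulse $e^{-i\mu W}$.

With all derivatives taken at zero, Eq. (2) holds for every state. The pulse disturbs $H_0$, and the term containing $B$ cancels this disturbance exactly. Scale invariance enters only through Eq. (3). The identity therefore also holds at finite scattering length, whenever the release energy can be read shot by shot.

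The second experiment is usually unnecessary in a harmonic trap. Call a state *separated* if it has the form $\rho_{\rm cm}\otimes\rho_r$, where $\rho_{\rm cm}$ is a centered Gaussian in which $P_z$ is uncorrelated with $\mathbf R$. The internal state $\rho_r$ is arbitrary.

This class is large. Start in equilibrium at any temperature, vary the three trap frequencies independently, and ramp the scattering length in any way that ends at unitarity. By Kohn's theorem [13], the center of mass stays independent and Gaussian. In the final trap, the state is separated whenever $\operatorname{Var}Z$ is extremal, which happens every quarter period.

Let $C_r$ be defined like $C$, with $H_{0r}$ in place of $H_0$. For separated states, the variance of the internal energy $H_r=H_{0r}+U_r$ is

$$
\Delta E_r^2=\operatorname{Var}U_r+\operatorname{Var}H_{0r}
-\frac{8[C_r(\lambda)-C_r(-\lambda)]-[C_r(2\lambda)-C_r(-2\lambda)]}{6\lambda}. \tag{7}
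$$

This is exact for every $\lambda\neq0$, so the pulse need not be weak. The independent center-of-mass contribution follows from the Gaussian centroid statistics. For the states considered in Ref. [6], the two contributions add up to Eq. (1). If the fourth moments of the readouts scale as they do for weakly correlated atoms, the number of shots needed for an accuracy relative to that fluctuation scale does not grow with $N$.

*Full energy distribution*—In a spherical trap with $\omega=1$, the same images contain every moment. Consider a separated state with $\sigma_P^2=\operatorname{Var}P_z$, and let $\Sigma$ be the covariance matrix of $\mathbf R$. Define the measured characteristic function

$$
G_\lambda(a,b)=\big\langle e^{iaP_z+ibH_{0r}}\big\rangle_{\text{after pulse }\lambda}.
$$

For $|q|<\pi$, set $\alpha=2\tan(q/2)$ and

$$
\Phi_\lambda(q)=\sqrt{\det(1-i\alpha N\Sigma)}\;
\exp\!\left(\frac{\sigma_P^2\alpha^2}{2\lambda^2}-\frac{iN\alpha^3}{24\lambda^2}\right)
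G_\lambda\!\left(-\frac{\alpha}{\lambda},\,\sin q\right). \tag{8}
$$

Then, for every internal state,

$$
\langle e^{iqH_r}\rangle=\lim_{\lambda\to0}\Phi_\lambda(q). \tag{9}
$$

Because $H_r\ge0$, the values on this interval determine the energy distribution uniquely.

Individual moments require no limit. The $j$th derivative of $\Phi_\lambda$ at $q=0$ is a polynomial in $\lambda$ of degree at most $2j$. Any $2j+1$ distinct nonzero pulse strengths therefore give $\langle H_r^j\rangle$ exactly.

The pointer ordering behind Eq. (8) is familiar from full counting statistics [14]. It becomes the true energy distribution here because a kick, a flight and a second kick compose to the trapped evolution within SO(2,1).

*Single-shot energy measurement*—In an anisotropic harmonic trap, the dipole mode can accumulate the signal over many periods. Let $H_\perp$ be $H$ with the $z$ oscillator of the center of mass removed. Apply $M$ pulses $e^{-igV/M}$ at intervals $2\pi/\omega_z$, as in stroboscopic nondemolition measurements [15], and record $y=-2P_z/g$.

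We need one hypothesis:

> **(NR)** The pulse potential has no matrix elements between a populated level of $H_\perp$ and a different level separated from it by an integer multiple of $\omega_z$.

It holds in particular if no such pair of levels exists. Under (NR), for an otherwise arbitrary state, taking $M\to\infty$ and then $g\to\infty$ gives

$$
y\;\longrightarrow\;H_\perp+N\omega_z^2Z^2 \tag{10}
$$

in distribution, with the right side evaluated in the initial state. The level populations of $H_\perp$ are unchanged in this limit. The train averages the trap energy over time, and the virial theorem turns that average into half the energy operator.

Each shot thus returns the many-body energy from the centroid alone, with an error due to a single oscillator. If that oscillator starts in its ground state, the error has mean $\omega_z/2$ and standard deviation $\omega_z/\sqrt2$, for any $N$.

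Condition (NR) fails in a spherical trap and for the ideal gas. We expect it for interacting states in generic anisotropic traps, but we have not proved it, and we give no convergence rate. Equations (2), (4), (7) and (9) do not depend on it.

*Conclusions*—Breathing-mode data determine energy fluctuations for the special states behind Eq. (1), but not in general. Anharmonic pulses supply the missing information through the dipole mode. They yield the variance of any state in any smooth trap, and the full distribution of any separated state in a spherical trap. No ancilla, equation of state or knowledge of the internal preparation is needed. An experiment would have to control the atom number and resolve the centroid fluctuations. Equations (2), (7) and (9) also require all three components of the radius in each shot.

---

## Supplementary Material

### A. Operator identities and readout

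At unitarity, the wave function behaves as $\text{const}/r_{ij}+O(r_{ij})$ when two opposite spins approach each other at fixed pair center $\mathbf R_{ij}$. Away from contact, $H_0$ acts as the kinetic energy [11]. Since

$$
f(\mathbf r_i)+f(\mathbf r_j)=2f(\mathbf R_{ij})+O(r_{ij}^2),
$$

a pulse preserves the contact condition. The same is true at finite scattering length. The pulse shifts $\mathbf p_i$ to $\mathbf p_i-\nabla f(\mathbf r_i)$, so

$$
e^{i\lambda F}P_ze^{-i\lambda F}=P_z-\lambda\sum_i\partial_zf(\mathbf r_i),\qquad
e^{i\lambda F}H_0e^{-i\lambda F}=H_0-\lambda J_f+\lambda^2\Gamma_f, \tag{S1}
$$

where

$$
J_f=i[H_0,F],\qquad \Gamma_f=\tfrac12\sum_i|\nabla f(\mathbf r_i)|^2 .
$$

The SO(2,1) relations are

$$
[K,H_0]=iD,\qquad [D,H_0]=2iH_0,\qquad [K,D]=2iK .
$$

They also hold for the relative operators. The Hilbert space splits into lowest-weight towers [11], so the algebra integrates to the universal cover of SL(2,ℝ).

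Under isotropic driving, let the classical single-particle solution be $\mathbf r(t)=\beta_1\mathbf r+\beta_2\mathbf p$. The Heisenberg equations close on the algebra and give

$$
\mathbf R(t)=\beta_1\mathbf R+\beta_2\mathbf P/N,\qquad
K(t)=\beta_1^2K+\beta_1\beta_2D+\beta_2^2H_0 . \tag{S2}
$$

The lens followed by free flight has $\beta_1=0$ and $\beta_2=t$, which proves Eq. (3).

### B. States with identical breathing statistics

Set $\omega=1$. Writing $(\beta_1,\beta_2)=b(\cos\vartheta,\sin\vartheta)$ in Eq. (S2) gives

$$
K(t)=b^2e^{iH\vartheta}Ke^{-iH\vartheta}. \tag{S3}
$$

Two stationary states with the same distribution of $K$ therefore have the same distribution of $K(t)$ under every isotropic protocol.

In a lowest-weight state of energy $\epsilon$, the variable $2K$ is gamma distributed [7,11]:

$$
\langle e^{-2\nu K}\rangle=(1+\nu)^{-\epsilon}.
$$

Its mean and variance both equal $\epsilon$. The dilatation $K\to e^\chi K$, $H_0\to e^{-\chi}H_0$ maps $H$ to $H\cosh\chi+(2K-H)\sinh\chi$. The dilated state therefore has

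$$
\langle H\rangle=\epsilon\cosh\chi,\qquad \operatorname{Var}H=\epsilon\sinh^2\chi . \tag{S4}
$$

Multiplying the ground state by $(X+iY)^l$ and normalizing gives lowest-weight states $|l\rangle$ of energy $2k+l$, for $l=0,1,2,\dots$. For $c\ge1$, define

$$
\varrho_c=\sum_{l\ge0}\binom{2k+l-1}{l}c^{-2k}(1-c^{-1})^l\,|l\rangle\langle l| .
$$

The binomial series gives

$$
\operatorname{tr}\varrho_c\,e^{-2\nu K}=(1+c\nu)^{-2k},\qquad
\langle H\rangle=2kc,\qquad \operatorname{Var}H=2kc(c-1). \tag{S5}
$$

**State I.** Dilate $\varrho_2$ with $e^\chi=2$, hold it in the trap for a time $\theta$, and average uniformly over $\theta\in[0,\pi]$. The result is stationary, because the levels within each tower are spaced by 2.

At a given $\theta$, Eq. (S3) applies to $\varrho_2$ with $b^2=2\cos^2\theta+\frac12\sin^2\theta$. By Eq. (S5), the size distribution equals that of $\varrho_{c(\theta)}$, where

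$$
c(\theta)=2b^2=1+3\cos^2\theta\ \ge 1 .
$$

**State II.** Average $\varrho_{c(\theta)}$ uniformly over $\theta$. This state is also stationary, and it has the same distribution of $K$ as state I.

In $\varrho_2$, the energy has mean $4k$ and variance $4k$. Equation (S4), with $\cosh\chi=5/4$ and $\sinh\chi=3/4$, gives state I the mean energy $5k$ and the variance

$$
\Delta E_{\rm I}^2=4k\left(\tfrac{25}{16}+\tfrac9{16}\right)=\tfrac{17}2k .
$$

Over $\theta$, the function $c$ has mean $5/2$ and variance $9/8$. Equation (S5) gives state II the mean energy $5k$ and the variance

$$
\Delta E_{\rm II}^2=4k^2\cdot\tfrac98+2k\cdot\tfrac{39}8 .
$$

This proves Eq. (4).

The construction can also be made with the center of mass in its ground state. For $N\ge3$, put $\zeta_i=x_i+iy_i$ and $\bar\zeta=\sum_i\zeta_i/N$, and replace $|l\rangle$ by

$$
e^{-K}\prod_{i<j}(\zeta_i-\zeta_j)\sum_i(\zeta_i-\bar\zeta)^{l+2},
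$$

multiplied by a symmetric spin state. The polynomial is nonzero, harmonic, homogeneous, translation invariant and antisymmetric, and it vanishes at contact. These are therefore lowest-weight states of the relative motion, insensitive to the interaction (compare Ref. [16]), with energies spaced by 1.

Repeat the construction for the relative motion alone, with $2k$ now the internal energy of the $l=0$ state. The two resulting states share an independent center-of-mass state. Their joint statistics of $\mathbf R$ and $K$ then agree under every isotropic protocol.

### C. The dipole–size fluctuation relation

**Arbitrary states.** For commuting observables, the symmetrized covariance equals the statistical covariance of the outcomes. Equation (S1) gives

$$
C(\lambda)=\operatorname{Cov}\big(P_z-\lambda U,\;H_0-\lambda J_v+\lambda^2\Gamma_v\big).
$$

By bilinearity,

$$
\partial_\lambda C(0)=-\operatorname{Cov}(U,H_0)-\operatorname{Cov}(P_z,J_v). \tag{S6}
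$$

Free flight conserves $P_z$, and $\partial_zw=v$. Hence

$$
B(\tau,\mu)=\operatorname{Var}\big[P_z-\mu V(\tau)\big],\qquad V(\tau)=e^{iH_0\tau}Ve^{-iH_0\tau}.
$$

Since $dV/d\tau=J_v$ at $\tau=0$,

$$
\partial_\tau\partial_\mu B(0,0)=-2\operatorname{Cov}(P_z,J_v). \tag{S7}
$$

Combining Eqs. (S6) and (S7) gives

$$
2\operatorname{Cov}(U,H_0)=-2\,\partial_\lambda C+\partial_\tau\partial_\mu B .
$$

Substituting this into $\operatorname{Var}(H_0+U)$ proves Eq. (2).

**Separated states.** Let $\boldsymbol\xi_i=\mathbf r_i-\mathbf R$. Since $v$ is a homogeneous cubic and $\sum_i\boldsymbol\xi_i=0$,

$$
V=V_r+\mathbf R\cdot\mathbf Q+Nv(\mathbf R),\qquad U=U_r+Nu(\mathbf R), \tag{S8}
$$

where

$$
V_r=\sum_iv(\boldsymbol\xi_i),\qquad \mathbf Q=\sum_i\nabla v(\boldsymbol\xi_i),\qquad Q_z=U_r .
$$

By Eq. (S1), the pulsed $H_{0r}$ is quadratic in $\lambda$, with linear coefficient $-i[H_{0r},V_r+\mathbf R\cdot\mathbf Q]$. In a product state, internal operators are uncorrelated with center-of-mass operators. Therefore

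$$
\partial_\lambda C_r(0)=-\operatorname{Cov}(U_r,H_{0r})-\sum_a\operatorname{Cov}(P_z,R_a)\,\big\langle i[H_{0r},Q_a]\big\rangle .
$$

The last sum vanishes in a separated state. The function $C_r$ is a cubic polynomial, so its slope at zero is exactly

$$
\partial_\lambda C_r(0)=\frac{8[C_r(\lambda)-C_r(-\lambda)]-[C_r(2\lambda)-C_r(-2\lambda)]}{12\lambda}.
$$

This proves Eq. (7).

For the preparations listed in the main text, the Hamiltonian is at all times a sum of an internal part and three center-of-mass oscillators. The canonical initial state factorizes in the same way, and each oscillator stays centered and Gaussian. The only possible correlation of $P_z$ with $\mathbf R$ is

$$
\operatorname{Cov}(P_z,Z)=\frac N2\,\frac{d}{dt}\operatorname{Var}Z .
$$

In the final trap this is a sinusoid of frequency $2\omega_z$ with zero mean, so it vanishes every quarter period.

**Recovery of Eq. (1).** At a turning point, a ground state driven isotropically is a dilated ground state. Set $\omega=1$ and $k_r=k-3/4$. Then

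$$
\operatorname{Var}U_r=\tfrac12k_re^{2\chi},\qquad
\operatorname{Var}H_{0r}=\tfrac12k_re^{-2\chi},\qquad
\partial_\lambda C_r(0)=\tfrac12k_r .
$$

Equation (7) gives $\Delta E_r^2=2k_r\sinh^2\chi$, and the center of mass adds $\frac32\sinh^2\chi$. The amplitude of $\langle\sum_ir_i^2\rangle$ is $\mathcal A=2k|\sinh\chi|$. Hence $\Delta E^2=\mathcal A^2/2k$.

**Number of shots.** For a readout $p$, write $\|p\|_4$ for the fourth root of its fourth central moment. The unbiased sample covariance of two readouts $p,h$ from $n_s\ge2$ shots has variance at most

$$
\frac{\mathbb E[\delta p^2\,\delta h^2]}{n_s}+\frac{\operatorname{Var}p\,\operatorname{Var}h}{n_s(n_s-1)}
\le\frac{2\,\|p\|_4^2\,\|h\|_4^2}{n_s},
$$

where $\delta p$ and $\delta h$ are deviations from the mean.

Let $\varepsilon$ be the energy per atom and $\Theta$ the thermal or zero-point energy scale, and choose $\lambda=\varepsilon^{-1/2}$. Suppose that, in all the settings used,

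$$
\|P_z\|_4=O(\sqrt{N\Theta}),\qquad \|H_{0r}\|_4,\ \|U_r\|_4=O(\sqrt{N\Theta\varepsilon}).
$$

Then Eq. (7) has statistical error $O(N\Theta\varepsilon/\sqrt{n_s})$. Relative to the fluctuation scale $N\Theta\varepsilon$, this is independent of $N$. The moment scaling is an assumption about the state and is used nowhere else.

### D. The energy characteristic function

Set $\omega=1$, so that $U_r=K_r$. Let $n(\mathbf R)$ be the position density of the center of mass, and put $\mathbf R_\pm=\mathbf R\pm\frac a2\mathbf e_z$. Since $e^{iaP_z}$ translates $Z$ by $a$,

$$
G_\lambda(a,b)=\int d^3R\;\rho_{\rm cm}(\mathbf R_+,\mathbf R_-)\,
\big\langle e^{i\lambda V(\mathbf R_-)}e^{ibH_{0r}}e^{-i\lambda V(\mathbf R_+)}\big\rangle_r .
$$

Here $V(\mathbf R)$ is the internal operator (S8) at fixed $\mathbf R$.

In the Gaussian Wigner function of a separated state, $P_z$ is independent of $\mathbf R$. Thus

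$$
\rho_{\rm cm}(\mathbf R_+,\mathbf R_-)=n(\mathbf R)\,e^{-\sigma_P^2a^2/2}.
$$

With $V_{\mathbf R}=V_r+\mathbf R\cdot\mathbf Q$, we also have

$$
V(\mathbf R_\pm)=V_{\mathbf R}\pm\tfrac a2K_r+Nv(\mathbf R_\pm),\qquad
v(\mathbf R_+)-v(\mathbf R_-)=\frac{aR^2}{2}+\frac{a^3}{24}.
$$

The operators $V_{\mathbf R}$ and $K_r$ commute. Setting $a=-\alpha/\lambda$ gives

$$
\begin{aligned}
G_\lambda={}&\exp\!\left(-\frac{\sigma_P^2\alpha^2}{2\lambda^2}+\frac{iN\alpha^3}{24\lambda^2}\right)
\int d^3R\;n(\mathbf R)\,e^{i\alpha NR^2/2}\\
&\times\big\langle e^{i\lambda V_{\mathbf R}}\,e^{i\alpha K_r/2}e^{ibH_{0r}}e^{i\alpha K_r/2}\,e^{-i\lambda V_{\mathbf R}}\big\rangle_r .
\end{aligned} \tag{S9}
$$

We now use the standard factorization of a rotation into three shears. For $\kappa=\tan(q/2)$,

$$
\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}
\begin{pmatrix}1&\sin q\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}
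=\begin{pmatrix}\cos q&\sin q\\-\sin q&\cos q\end{pmatrix}.
$$

For $|q|<\pi$, both sides are continuous paths through the identity, so the equality lifts to the universal cover. Replacing $q$ by $-q$ in the corresponding evolution operators gives

$$
e^{i\alpha K_r/2}\,e^{i(\sin q)H_{0r}}\,e^{i\alpha K_r/2}=e^{iqH_r}.
$$

The Gaussian integral $\int n\,e^{i\alpha NR^2/2}\,d^3R$ equals $\det(1-i\alpha N\Sigma)^{-1/2}$, with the branch continuous from $\alpha=0$. It never vanishes. Equations (8) and (S9) therefore yield

$$
\Phi_\lambda(q)=
\frac{\int d^3R\;n(\mathbf R)\,e^{i\alpha NR^2/2}\,\big\langle e^{i\lambda V_{\mathbf R}}e^{iqH_r}e^{-i\lambda V_{\mathbf R}}\big\rangle_r}
{\int d^3R\;n(\mathbf R)\,e^{i\alpha NR^2/2}} . \tag{S10}
$$

As $\lambda\to0$, $e^{-i\lambda V_{\mathbf R}}$ tends strongly to the identity. Dominated convergence then proves Eq. (9), without any assumption on moments.

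Since $H_r\ge0$, the function $\langle e^{iqH_r}\rangle$ is holomorphic for $\operatorname{Im}q>0$ and continuous up to the real axis. If two such functions agree on a real interval, their difference extends across it by Schwarz reflection and must vanish identically. The energy distribution is therefore unique.

Finally, $e^{i\lambda V_{\mathbf R}}H_re^{-i\lambda V_{\mathbf R}}$ is quadratic in $\lambda$. By Eq. (S10), $\partial_q^j\Phi_\lambda(0)$ is a polynomial of degree at most $2j$, and its value at $\lambda=0$ is $i^j\langle H_r^j\rangle$.

### E. The pulse train

Let $t_z=2\pi/\omega_z$. One period of free evolution in the trap is

$$
\mathcal F=e^{-iHt_z}=-e^{-iH_\perp t_z},
$$

and the train is $\mathcal U_M=(\mathcal F e^{-igV/M})^M$. Both factors commute with $Z$, so we may work at fixed $Z$. Expanding Eq. (5) gives

$$
V=A+\tfrac16N\omega_z^2Z^3,\qquad A=V_0+ZU_\perp ,
$$

where $V_0$ and $U_\perp$ are $V$ and $U$ evaluated at $Z=0$.

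Let $\Pi$ project onto a populated level $\epsilon$ of $H_\perp$. We use the standard properties that trapped levels have finite degeneracy and rapidly decaying eigenfunctions. In particular, $A\Pi$ is bounded.

**Virial identity.** The dilatation $D_\perp=D-\frac12\{Z,P_z\}$ satisfies

$$
i[D_\perp,H_\perp]=4U_\perp-2H_\perp .
$$

The left side has no matrix elements within a level. Hence

$$
\Pi U_\perp\Pi=\tfrac12\epsilon\,\Pi . \tag{S11}
$$

**Averaging.** The next step is the Zeno limit for unitary kicks [17]. We give a proof that covers our unbounded potential. Define

$$
S=e^{-i(H_\perp-\epsilon)t_z},\qquad T=Se^{-igA/M},\qquad E_j=e^{-igj\,\Pi A\Pi/M}\,\Pi .
$$

Because $\Pi$ has finite rank and its range lies in the domain of $A$,

$$
TE_j-E_{j+1}=-\frac{ig}{M}\,\Lambda E_j+o(1/M),\qquad \Lambda=S(1-\Pi)A\Pi ,
$$

in norm and uniformly in $j$. Telescoping gives

$$
T^M\Pi-E_M=-\frac{ig}{M}\sum_{j=0}^{M-1}T^{M-1-j}\Lambda E_j+o(1). \tag{S12}
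$$

The kernel of $1-S$ is spanned by the levels in $\epsilon+\omega_z\mathbb Z$. By (NR), the range of $\Lambda$ is orthogonal to this kernel, so it lies in the closure of the range of $1-S$. For any $\delta>0$, there is therefore a finite-rank operator $\Xi$ with

$$
\|\Lambda-(1-S)\Xi\|<\delta .
$$

Strong continuity of $e^{-igA/M}$ gives $(1-S)\Xi=(1-T)\Xi+o(1)$. Summation by parts, with $\|E_{j+1}-E_j\|\le|g|\,\|\Pi A\Pi\|/M$, gives

$$
\Big\|\sum_{j=0}^{M-1}T^{M-1-j}(1-T)\,\Xi\,E_j\Big\|\le\|\Xi\|\,\big(2+|g|\,\|\Pi A\Pi\|\big).
$$

This bound is independent of $M$. The norm of Eq. (S12) therefore has upper limit at most $|g|\delta$. Since $\delta$ is arbitrary,

$$
T^M\Pi\to e^{-ig\,\Pi A\Pi}\,\Pi .
$$

**Readout.** Insert Eq. (S11), use dominated convergence in $Z$, and sum over the populated levels. On their span, $\mathcal F^{-M}\mathcal U_M$ converges strongly to

$$
\Omega=\exp\!\Big[-ig\big(\tfrac12ZH_\perp+\tfrac16N\omega_z^2Z^3\big)\Big]\,
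\exp\!\Big[-ig\sum_\epsilon\Pi V_0\Pi\Big].
$$

The second factor commutes with $Z$, $P_z$ and $H_\perp$. The operator $\mathcal F$ also commutes with $P_z$ and $H_\perp$. Thus the populations of $H_\perp$ are preserved, and the readout becomes

$$
\Omega^\dagger\Big(-\frac{2P_z}{g}\Big)\Omega=H_\perp+N\omega_z^2Z^2-\frac{2P_z}{g}.
$$

The operator $\exp[iq(N\omega_z^2Z^2-2P_z/g)]$ is a phase times a translation of length $2|q/g|$. As $g\to\infty$, it tends strongly to $e^{iqN\omega_z^2Z^2}$. The characteristic functions therefore converge, which proves Eq. (10).

In the oscillator ground state, $\operatorname{Var}Z=1/(2N\omega_z)$. The error $N\omega_z^2Z^2$ then has mean $\omega_z/2$ and variance $\omega_z^2/2$.

---

## References

[1] M. Campisi, P. Hänggi, and P. Talkner, Rev. Mod. Phys. **83**, 771 (2011).

[2] J. E. Thomas, J. Kinast, and A. Turlapov, Phys. Rev. Lett. **95**, 120402 (2005).

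[3] R. Dorner *et al.*, Phys. Rev. Lett. **110**, 230601 (2013); L. Mazzola, G. De Chiara, and M. Paternostro, *ibid.* **110**, 230602 (2013).

[4] D. Yang, A. Grankin, L. M. Sieberer, D. V. Vasilyev, and P. Zoller, *Quantum non-demolition measurement of a many-body Hamiltonian*, arXiv:1905.06444.

[5] E. Altuntaş *et al.*, Quantum Sci. Technol. **10**, 035045 (2025).

[6] S.-G. Peng, J. Min, and K. Jiang, *Breathing modes as a probe of energy fluctuations in a unitary Fermi gas*, arXiv:2604.06594.

[7] M. Beau and A. del Campo, *Nonadiabatic energy fluctuations of scale-invariant quantum systems in a time-dependent trap*, arXiv:2004.04576.

[8] A. del Campo, *Probing quantum speed limits with ultracold gases*, arXiv:2007.15019.

[9] *The center-of-mass response of confined systems*, arXiv:cond-mat/9901102.

[10] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[11] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).

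[12] H. Ammann and N. Christensen, Phys. Rev. Lett. **78**, 2088 (1997).

[13] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[14] Yu. V. Nazarov and M. Kindermann, Eur. Phys. J. B **35**, 413 (2003).

[15] V. B. Braginsky, Y. I. Vorontsov, and K. S. Thorne, Science **209**, 547 (1980).

[16] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[17] P. Facchi, D. A. Lidar, and S. Pascazio, Phys. Rev. A **69**, 032314 (2004); D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, arXiv:2111.08961.
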